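\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath, amssymb, mathrsfs, mathtools, enumerate, fullpage}
\usepackage{hyperref}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Rankin--Eisenstein classes and convolution of distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\TSym}{TSym}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mom}{mom}
\DeclareMathOperator{\conv}{conv}
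\newcommand{\id}{\mathrm{id}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cEI}{{}_c\mathcal{EI}}
\newcommand{\cBF}{{}_c\mathcal{BF}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\htimes}{\mathbin{\hat\otimes}}
\numberwithin{equation}{subsection}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Loeffler and Zerbes that Rankin--Eisenstein classes interpolate over two Coleman families and the cyclotomic tower. The three-variable class is defined in one step, by integrating the convolution of two overconvergent eigensymbols against the Eisenstein--Iwasawa class. No congruences between cyclotomic twists are required.
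\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an odd prime $p$. To eigenforms $f, g$ of weights $k_1 + 2, k_2 + 2$, and an integer $j$ with $0 \le j \le \min(k_1, k_2)$, the papers \cite{LLZ, KLZ} attach \emph{Rankin--Eisenstein} (or \emph{Beilinson--Flach}) classes in the cohomology of $M(f)^* \otimes M(g)^*(-j)$ over cyclotomic fields. Our subject is the main theorem of \cite{LZ}, which interpolates these classes without any ordinarity hypothesis.

\begin{lettertheorem}[Loeffler--Zerbes]
Let $f_\alpha, g_\alpha$ be non-critical $p$-stabilisations of newforms of weights $\ge 2$ and levels $N_1, N_2$ prime to $p$, each having distinct Hecke roots at $p$. Let $\cF, \cG$ be the Coleman families through them, over small enough affinoid discs $V_1, V_2$, and let $\lambda$ be the sum of their slopes. For $m \ge 1$ prime to $p$, and $c > 1$ prime to $6pmN_1N_2$, there is a class
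\[ \cBF^{[\cF, \cG]}_m \in H^1\Big(\QQ(\mu_m), D_\lambda\big(\Gamma, M_{V_1}(\cF)^* \htimes M_{V_2}(\cG)^*\big)\Big) \]
which recovers, up to explicit factors, the Rankin--Eisenstein classes of $(\cF_{k_1}, \cG_{k_2}, j)$ over $\QQ(\mu_{mp^r})$, for all $r \ge 0$ and all integers $k_i \in V_i$ and $0 \le j \le \min(k_1, k_2)$.
\end{lettertheorem}

Here $\Gamma \cong \Zp^\times$ is the cyclotomic Galois group, and $D_\lambda$ denotes locally analytic distributions of order $\lambda$. This is Theorem A of \cite{LZ}, in the sharper form of Theorem 5.4.2 there; the factors are given in Theorem \ref{thm:main} below. We do not revisit the reciprocity law and the Selmer group bounds which Loeffler and Zerbes build on it.

The original proof constructs a two-variable class for each $j$ and each $r$, and then assembles them. To put the classes for different $j$ in one module, it uses an overconvergent projector on ``nearly-overconvergent'' \'etale cohomology, followed by a division by $\binom{\nabla}{j}$. To assemble them, it uses norm relations in $r$, congruences modulo $p^{hr}$ among $h+1$ consecutive twists, and an Amice--V\'elu theorem for Banach-valued Galois cohomology over $\QQ(\mu_{mp^\infty})$. Finally it descends to $\QQ(\mu_m)$. The account in \cite{GGX} takes the same route. Rockwood \cite{Roc} has extended the theory to spherical pairs, working with modules of functions, but he too obtains the cyclotomic variable from congruences.

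The proof given here needs none of these steps, because the cyclotomic variable is already visible in the coefficients. Let $T$ be the Tate module of an elliptic curve. For $v \in T$, and $x, y \in T^\vee$ taking unit values on $v$, put
\[ z = \frac{x \wedge y}{x(v)\, y(v)} \in \textstyle\bigwedge^2 T^\vee = \Zp(-1). \]
The Eisenstein--Iwasawa class has coefficients in measures in $v$, and the two Coleman families have coefficients in distributions in $x$ and in $y$. Pushing forward along $z$ gives a distribution on $\Zp(-1)$. In coordinates this is additive convolution, so orders of growth add. We thus get a class over $\QQ(\mu_m)$ with values in distributions of order $\lambda$, and it remains only to integrate $z^j$ over a disc. The Clebsch--Gordan map comes from $z^j$, and the modular curve of level $mp^r$ comes from the characteristic function of the disc.

Besides the formalism of \'etale cohomology and of $p$-adic distributions, we use two inputs, both of which the original proof also uses. One is the Eisenstein--Iwasawa class on a single modular curve (\S \ref{sect:EI}). The other is the construction of the Galois representations $M_V(\cF)$, which is needed to state the theorem (\S \ref{sect:coleman}).

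\subsection*{Sources of the method}

Interpolating trilinear forms by a product of three determinants is an idea of Greenberg and Seveso \cite{GS}, applied to diagonal classes by Bertolini, Seveso and Venerucci \cite{BSV}. Our kernel is theirs, with a character of $z$ replaced by an arbitrary test function. That an eigensymbol of slope $\lambda$ takes values in distributions of order $\lambda$ is due to Stevens (see \cite{PS}), and Proposition \ref{prop:lift} is an integral form of this fact. Hansen \cite{Han} combines Siegel units with profinite modules of distributions to interpolate Kato's classes. The calculations of \S\S \ref{sect:discs}--\ref{sect:euler} are relatives of the norm relations in \cite{LLZ, KLZ}. What appears to be new is the use of convolution to produce the cyclotomic variable together with its growth.

\section{Analytic preliminaries}
\label{sect:analytic}

Let $L$ be a finite extension of $\Qp$. In this section $R = \cO_L[[u_1, \dots, u_d]]$ for some $d \ge 0$, with the topology defined by its maximal ideal $\mathfrak{m}$.

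\subsection{Distributions on $\Zp$}

For $n \ge 0$, let $A_n$ be the module of functions $\phi: \Zp \to R$ such that, for every $b \in \Zp$, the function $\phi(b + p^n z)$ is a power series in $z$ with coefficients tending to $0$ in $R$. We give it the $\mathfrak{m}$-adic topology. Let $D_n$ be its continuous $R$-dual, with the topology of pointwise convergence. Taking moments identifies $D_n$ with a countable product of copies of $R$; so $D_n$ is profinite, and functorial in $R$.

\begin{definition}
\label{def:tempered}
For $\alpha \in R$, define the profinite module
\[ D^\alpha = \Big\{ (\nu_n) \in \prod_{n \ge 0} D_n \ :\ \nu_{n+1}|_{A_n} = \alpha \nu_n \text{ for all } n \Big\}. \]
\end{definition}

Suppose $\alpha$ is invertible in $R[1/p]$. Since a uniformiser of $L$ is prime in $R$, the element $\alpha$ is a unit times an element of $\cO_L$, whose valuation we denote by $\lambda = v_p(\alpha)$. Each $\nu \in D^\alpha$ defines a locally analytic distribution by $\int \phi \dd\nu = \alpha^{-n} \nu_n(\phi)$ for $\phi \in A_n$, and
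\begin{equation}
\label{eq:growth}
\int_{b + p^n\Zp} \Big(\frac{z - b}{p^n}\Big)^i \dd\nu \in \alpha^{-n} R \qquad \text{for all } b, n, i.
\end{equation}

For a Banach space $W$, the space $D_\lambda(\Zp, W)$ of distributions of order $\lambda$ consists of those for which the integrals in \eqref{eq:growth} have norm $O(p^{n\lambda})$, uniformly in $b$ and $i$. Equivalently, these are the continuous linear maps to $W$ from the Banach space $C_\lambda(\Zp, \Qp)$, in which the locally polynomial functions are dense; and the best implied constant is equivalent to the operator norm \cite[\S II.3]{Col}. As in \cite{LZ}, we use the weak topology, that of pointwise convergence on $C_\lambda(\Zp, \Qp)$.

\begin{lemma}
\label{lem:order}
A continuous $\cO_L$-algebra map from $R$ to an $L$-Banach algebra $W$ induces a continuous map $D^\alpha \to D_\lambda(\Zp, W)$.
\end{lemma}

\begin{proof}
The image of $R$ is bounded, so by \eqref{eq:growth} the module $D^\alpha$ maps to a bounded subset of $D_\lambda(\Zp, W)$. On a bounded set, weak convergence can be tested on locally polynomial functions; and integration of such a function is continuous on $D^\alpha$.
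\end{proof}

\subsection{Homogeneous distributions}

Let $T$ be a free $\Zp$-module of rank 2, with a subgroup $C \subset T/pT$ of order $p$, and let $I \subset \operatorname{GL}(T)$ be the stabiliser of $C$. Put
\[ \Omega' = \{ v \in T : v \bmod p \text{ generates } C \}, \qquad \Omega = \{ x \in T^\vee : x(\Omega') \subseteq \Zp^\times \}. \]
We call a basis $(w, v)$ of $T$ \emph{adapted} if $v \in \Omega'$. It gives a coordinate $t(x) = x(w)/x(v)$, identifying $\Omega / \Zp^\times$ with $\Zp$.

By a \emph{weight} we mean a continuous character $\kappa: \Zp^\times \to R^\times$ such that $z \mapsto \kappa(1 + pz)$ lies in $A_0$. Let $A_{\kappa, n}$ be the module of functions on $\Omega$ of the form $\kappa(x(v))\, \phi(t(x))$ with $\phi \in A_n$. Any other adapted basis has the form $(aw + bv, pcw + dv)$ with $a, d$ units. Passing to it multiplies $x(v)$ by $d + pct$, and replaces $t$ by $(at + b)/(d + pct)$, a substitution which permutes the discs of radius $p^{-n}$ by analytic isomorphisms. So $A_{\kappa, n}$ is independent of the basis, and the same formulae show that $I$ acts continuously on it.

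We write $D_{\kappa, n}$ for the dual of $A_{\kappa, n}$, and define $D^\alpha_\kappa \subseteq \prod_n D_{\kappa, n}$ as in Definition \ref{def:tempered}. These are profinite $I$-modules. If $R = \cO_L$ and $\kappa$ is the $k$-th power map, for an integer $k \ge 0$, there is a map
\[ \rho_k: D_{k, n} \to \Sym^k T^\vee \otimes \cO_L, \qquad \mu \mapsto \int x^k \dd\mu(x). \]

\subsection{Convolution}

Fix a generator of $\bigwedge^2 T$. This identifies $\bigwedge^2 T^\vee$ with $\Zp$; thus $I$ acts on $\Zp$ through $\det^{-1}$, and hence acts on $D_n$ and $D^\alpha$. For $v \in \Omega'$ and $x, y \in \Omega$, choose $w$ so that $w \wedge v$ is our generator, and set
\begin{equation}
\label{eq:z}
z(v, x, y) = \frac{x \wedge y}{x(v)\, y(v)} = \frac{x(w)}{x(v)} - \frac{y(w)}{y(v)}.
\end{equation}
For a profinite set $S$, we write $\Lambda(S)$ for the module of $\Zp$-valued measures on $S$.

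\begin{proposition}
\label{prop:conv}
Let $\kappa_1, \kappa_2$ be weights. For $\phi \in A_n$, put
\[ K_\phi(v, x, y) = \kappa_1(x(v))\, \kappa_2(y(v))\, \phi\big(z(v, x, y)\big). \]
Then sending $(\nu, \mu_1, \mu_2)$ to the functional $\phi \mapsto \int K_\phi \dd\nu(v) \dd\mu_1(x) \dd\mu_2(y)$ defines a continuous $I$-equivariant trilinear map $\Lambda(\Omega') \times D_{\kappa_1, n} \times D_{\kappa_2, n} \to D_n$. For any $\alpha_1, \alpha_2 \in R$, these maps are the components of a continuous $I$-equivariant trilinear map
\[ \conv: \Lambda(\Omega') \times D_{\kappa_1}^{\alpha_1} \times D_{\kappa_2}^{\alpha_2} \to D^{\alpha_1\alpha_2}. \]
\end{proposition}

\begin{proof}
Fix $v$. In the adapted basis of \eqref{eq:z} we have $z = t(x) - t(y)$. On a product of two discs of radius $p^{-n}$, the function $\phi(t(x) - t(y))$ has the form $\phi(b + p^n(z_1 - z_2))$, a power series in $z_1, z_2$ with coefficients tending to $0$. Hence $K_\phi(v, -, -) \in A_{\kappa_1, n} \htimes_R A_{\kappa_2, n}$.

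An element $\gamma \in I$, acting on all three variables, preserves $x(v)$ and $y(v)$ and multiplies $z$ by $\det(\gamma)^{-1}$. This gives the equivariance. It also shows that $K_\phi(\gamma v, -, -) = \gamma \cdot K_\phi(v, -, -)$ if $\det \gamma = 1$. Such $\gamma$ form a compact group acting transitively on $\Omega'$, so $K_\phi(v, -, -)$ is continuous in $v$. Modulo any power of $\mathfrak{m}$, therefore, $K_\phi$ is a finite sum of products of a locally constant function of $v$, an element of $A_{\kappa_1, n}$ and an element of $A_{\kappa_2, n}$. So the integral is defined and continuous.

These maps commute with restriction from level $n+1$ to level $n$, and the last assertion follows by linearity in $\mu_1$ and in $\mu_2$.
\end{proof}

\section{Cohomology classes on modular curves}

\subsection{Notation and conventions}

Let $N_1, N_2$ be prime to $p$, with $pN_i \ge 4$ as in \cite[\S 5.3]{LZ}, and let $N$ be their least common multiple. Fix $m \ge 1$ prime to $p$, and $c > 1$ prime to $6pmN$. We choose roots of unity $\zeta_n$ with $\zeta_{nd}^d = \zeta_n$, and hence a generator of $\Zp(1)$. We write $\chi$ for the cyclotomic character, and $\sigma_d$ for the automorphism $\zeta \mapsto \zeta^d$ of a cyclotomic field.

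All schemes and products are over $\ZZ[1/pmN]$, and a bar denotes base change to $\overline{\QQ}$. The letter $K$ denotes a field $\QQ(\mu_{mp^r})$. We write $S_K = \Spec \cO_K[1/pmN]$, and $H^1(K, -)$ for the continuous cohomology of $\pi_1(S_K)$. A \emph{curve} is an affine modular curve, not necessarily geometrically connected, whose level involves only primes dividing $pmN$. A \emph{sheaf} is a countable inverse limit of finite locally constant \'etale sheaves of $p$-power order, and its cohomology is the inverse limit of theirs.

Each of our curves carries an elliptic curve $E$ with a subgroup $C$ of order $p$. Taking $T = T_pE$, the $I$-modules of \S \ref{sect:analytic} define sheaves, which we denote by the same symbols. The Weil pairing $\langle -, - \rangle$ identifies $\bigwedge^2 T$ with $\Zp(1)$. Hence $D^\alpha$ is pulled back from the base: it is the Galois module with action
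\begin{equation}
\label{eq:action}
\int \phi(z) \dd(g\nu) = \int \phi\big(\chi(g)^{-1} z\big) \dd\nu.
\end{equation}
The same rule defines the action on distributions on $\Gamma$ in \cite[\S 2.3]{LZ}.

\subsection{A trilinear symbol}

We introduce a notation for the usual diagonal pushforward. Let $X$ be a curve over $K$, meaning a curve with a map $\iota: X \to S_K$. Let $M_1, M_2$ be finitely generated $R$-modules with continuous actions of $\pi_1(S_\QQ)$, and put $M = M_1 \otimes_R M_2$. Suppose we are given:
\begin{itemize}
\item a sheaf $\sF_0$ on $X$, and a class $\xi \in H^1(X, \sF_0(1))$;
\item sheaves of $R$-modules $\sF_1, \sF_2$ on $X$, and Galois-equivariant $R$-linear maps $\Psi_i: M_i \to H^1_c(\overline{X}, \sF_i)$;
\item a sheaf of $R$-modules $Q$ on $S_K$, and a continuous trilinear pairing $\beta: \sF_0 \times \sF_1 \times \sF_2 \to \iota^* Q$ which is $R$-linear in the last two variables.
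\end{itemize}

Assume first that all four sheaves are finite. Let $\Delta = (\id, \id, \iota): X \to X \times X \times S_K$, a closed immersion of codimension 1, and let $\sH = \underline{\Hom}_R(\sF_1 \boxtimes_R \sF_2, Q)$. Then $\beta$ is a map $\sF_0 \to \Delta^* \sH$, and we can form the composite
\begin{multline*}
H^1(X, \sF_0(1)) \xrightarrow{\ \Delta_* \circ \beta\ } H^3(X \times X \times S_K, \sH(2)) \\
\longrightarrow H^1\big(K, H^2(\overline{X} \times \overline{X}, \sH(2))\big) \longrightarrow H^1\big(K, \Hom_R(M, Q)\big).
\end{multline*}
The second arrow comes from the Hochschild--Serre spectral sequence, since $H^3$ of the affine surface $\overline{X} \times \overline{X}$ vanishes. (The higher direct images on $S_K$ are locally constant and commute with base change, as $X$ has a smooth compactification with \'etale boundary.) The third arrow is cup product with $\Psi_1 \boxtimes \Psi_2$ followed by the trace $H^4_c(\overline{X} \times \overline{X}, Q(2)) \to Q$, with the sign for which it is the product of the Poincar\'e pairings on the two factors.

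\begin{definition}
We write $[\xi, \Psi_1, \Psi_2]_\beta \in H^1(K, \Hom_R(M, Q))$ for the image of $\xi$.
\end{definition}

Every step is natural in the coefficients. That is, the symbol commutes with maps out of $Q$; and precomposing $\beta$ with a map of sheaves in one variable has the same effect as applying that map to $\xi$ or $\Psi_i$. We shall use this without comment.

Naturality also extends the definition to arbitrary sheaves. Indeed, for each finite quotient $Q'$ of $Q$, the pairing into $Q'$ factors through finite quotients of the $\sF_i$, by compactness. The resulting classes are independent of choices and compatible as $Q'$ varies. Since the modules $\Hom_R(M, Q')$ are finite, we have $H^1(K, \Hom_R(M, Q)) = \varprojlim H^1(K, \Hom_R(M, Q'))$, so we may take the limit.

\begin{lemma}
\label{lem:symbol}
The symbol has the following properties.
\begin{enumerate}[(i)]
\item If $\sF_i$ and $\Psi_i$ are pulled back along finite \'etale maps of curves $\pi_i: X \to Y_i$, for $i = 1, 2$, then it can be computed by pushing forward along $(\pi_1, \pi_2, \iota)$ and pairing on $\overline{Y}_1 \times \overline{Y}_2$.
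\item Let $q: X' \to X$ be a finite \'etale map of curves over $K$. For a class $\xi'$ and a pairing $\beta'$ on $X'$, with coefficients pulled back from $X$, we have
\[ [\xi', q^*\Psi_1, q^*\Psi_2]_{q^*\beta} = [q_*\xi', \Psi_1, \Psi_2]_\beta, \qquad [q^*\xi, q^*\Psi_1, q^*\Psi_2]_{\beta'} = [\xi, \Psi_1, \Psi_2]_{q_*\beta'}, \]
where $q_*\beta'$ is the sum of $\beta'$ over the fibres of $q$.
\item Its restriction to $K' \supseteq K$ is the symbol of the pulled-back data on $X \times_{S_K} S_{K'}$.
\item Suppose $Q$ is defined over $S_\QQ$. If $\iota$ is replaced by the map $\iota'$ with $\iota'^*(\zeta) = \iota^*(\zeta)^d$, then the symbol is multiplied by $\sigma_d^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $(\pi_1, \pi_2, \iota) = (\pi_1 \times \pi_2 \times \id) \circ \Delta$, and pushforward along $\pi_1 \times \pi_2$ is adjoint to pullback on $H^2_c$. Taking $\pi_1 = \pi_2 = q$, we see that $[\xi', q^*\Psi_1, q^*\Psi_2]_{\beta'}$ is obtained by applying $\Delta_*$ and the remaining two arrows to $q_*(\beta'(\xi'))$. Both identities in (ii) now follow from the projection formula. Part (iii) follows from (i) and base change for $\Delta_*$. In (iv), $\Delta$ is composed with the automorphism $\Spec(\sigma_d)$ of $S_K$, and pushforward along this is the inverse of the pullback $\sigma_d$.
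\end{proof}

\subsection{Eisenstein--Iwasawa classes}
\label{sect:EI}

We recall the construction from \cite{Kin} and \cite[\S 4]{KLZ}. An elliptic curve $E/X$ has a canonical unit ${}_c\theta_E$ on $E - E[c]$. It commutes with base change, and its norm along any isogeny $E \to E'$ of degree prime to $c$ is ${}_c\theta_{E'}$ \cite[Proposition 1.3]{Kat}.

Let $e$ be a section of exact order $mNp^s$, with $s \ge 1$. The Kummer classes of ${}_c\theta_E$ in $H^1([p^n]^{-1}(e), \ZZ/p^n(1))$ are then compatible under the trace maps. Pushing them forward along multiplication by $mNp^s$, which maps $[p^n]^{-1}(e)$ to $E[p^n]$, gives in the limit the \emph{Eisenstein--Iwasawa class}
\[ \cEI(E, e) \in H^1\big(X, \Lambda(T_e)(1)\big), \qquad T_e = \{ v \in T : v \bmod p^s = mNe \}. \]
The subgroup $C$ will always lie in $\langle e \rangle$, so that $T_e \subseteq \Omega'$; we use the same name for the class with coefficients in $\Lambda(\Omega')$.

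For an isogeny $h$ of $p$-power degree, the preimage under $h$ of $[p^n]^{-1}(e')$ is the disjoint union of the $[p^n]^{-1}(e)$ with $h(e) = e'$. So the norm-compatibility of ${}_c\theta$ gives the following two relations, in which $q: h^{-1}(e') \to X$ is the projection and $e$ is the tautological section:
\begin{align}
q_*\, \cEI(E, e) &= \cEI(E, e') && \text{if $h = [p^r]$;} \label{eq:norm1} \\
q_* h_*\, \cEI(E, e) &= \cEI(E', e') && \text{if $h: E \to E'$, and $e$ has the same order as $e'$.} \label{eq:norm2}
\end{align}

Let $\mom^k: \Lambda(\Omega') \to \TSym^k T$ be the map $\nu \mapsto \int v^{\otimes k} \dd\nu$. Let $\Eis^k(E, e) \in H^1(X, \TSym^k T(1))[1/p]$ be the \'etale realisation of Beilinson's Eisenstein class, normalised as in \cite{KLZ}.

\begin{theorem}[{Kings \cite{Kin}; see \cite[\S 4]{KLZ}}]
\label{thm:kings}
For all $k \ge 0$, we have
\[ \mom^k \cEI(E, e) = {}_c\Eis^k(E, e) \coloneqq c^2\, \Eis^k(E, e) - c^{-k}\, \Eis^k(E, ce). \]
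\end{theorem}

\subsection{Rankin--Eisenstein classes}
\label{sect:RE}

Let $Y_i = Y_1(pN_i)$, classifying pairs $(E, P)$, with $C = \langle N_i P \rangle$. For $r \ge 0$, put $K_r = \QQ(\mu_{mp^r})$, and let $X_r = Y(mp^r, mp^{r+1}N)$. This curve classifies triples $(E, e_1, e_2)$ in which $e_1, e_2$ are independent points of orders $mp^r$ and $mp^{r+1}N$. We take $C \subseteq \langle e_2 \rangle$, and make $X_r$ a curve over $K_r$ by $\zeta_{mp^r} \mapsto \langle e_1, pNe_2 \rangle$.

Fix $a \in (\ZZ/m\ZZ)^\times \times \Zp^\times$. On $X_r$ there are two isogenies
\[ h_{r, 1}: E \to E / \langle e_1 \rangle, \qquad h_{r, 2}: E \to E / \langle e_1 + apNe_2 \rangle. \]
The target of $h_{r, i}$, together with the image of the point $(mp^rN/N_i)\, e_2$, defines a finite \'etale map $\pi_{r, i}: X_r \to Y_i$.

Let $0 \le j \le \min(k_1, k_2)$. The Clebsch--Gordan map is
\[ CG: \TSym^{k_1 + k_2 - 2j} T \to \TSym^{k_1} T \otimes \TSym^{k_2} T(-j), \qquad v^{\otimes(k_1 + k_2 - 2j)} \mapsto \big(v^{\otimes(k_1 - j)} \otimes v^{\otimes(k_2 - j)}\big) \cdot \frac{\delta^j}{j!}. \]
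Here $\delta = v_2 \otimes v_1 - v_1 \otimes v_2$ for any basis with $\langle v_1, v_2 \rangle$ the generator of $\Zp(1)$; this is the sign used in \cite[\S 3.3]{LZ}. In the algebra $\TSym^\bullet T$ we have $v^{\otimes n} = v^n/n!$, and a product of $k$ vectors pairs with $x^k \in \Sym^k T^\vee$ to give $k!$ times the product of the values of $x$ on them. Hence the pairing of $CG(v^{\otimes(k_1 + k_2 - 2j)})$ with $x^{k_1} \otimes y^{k_2}$ is $\fn_j P_j(v, x, y)$, where
\begin{equation}
\label{eq:CG}
\fn_j = (-1)^j j! \binom{k_1}{j} \binom{k_2}{j}, \qquad P_j(v, x, y) = x(v)^{k_1 - j}\, y(v)^{k_2 - j}\, (x \wedge y)^j.
\end{equation}

Let $f, g$ be cuspidal eigenforms of levels $pN_1, pN_2$ and weights $k_1 + 2, k_2 + 2$. We write $M(f)$ for the $f$-eigenspace in $H^1_c(\overline{Y}_1, \Sym^{k_1} T^\vee) \otimes L$. By Poincar\'e duality, its dual $M(f)^*$ is a quotient of $H^1(\overline{Y}_1, \TSym^{k_1} T(1)) \otimes L$. The same applies to $g$.

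\begin{definition}
\label{def:BF}
The class
\[ \cBF^{[f, g, j]}_{mp^r, a} \in H^1\big(K_r, M(f)^* \otimes M(g)^*(-j)\big) \]
is obtained from $CG\big({}_c\Eis^{k_1 + k_2 - 2j}(E, e_2)\big)$ on $X_r$ by applying $h_{r, 1} \otimes h_{r, 2}$ to the coefficients, pushing forward along $(\pi_{r, 1}, \pi_{r, 2}, \iota)$, applying the Hochschild--Serre map, and projecting to $M(f)^* \otimes M(g)^*$.
\end{definition}

These are the classes of \cite[\S 5]{KLZ} and \cite[\S 3.5]{LZ}; we have just composed the diagonal embedding with the maps called $u_a$ and $t_{mp^r}$ there. The effect of using ${}_c\Eis$ rather than $\Eis$ is to multiply the class by $c^2 - c^{2j - k_1 - k_2} \varepsilon_f(c)^{-1} \varepsilon_g(c)^{-1} \sigma_c^2$ \cite[Proposition 5.2.3]{KLZ}.

\section{Overconvergent cohomology and Coleman families}

In this section $Y$ is either of the curves $Y_i$.

\subsection{Lifting eigenclasses}

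For a subgroup $B \subset E$ of order $p^n$ with $B \cap C = 0$ (which forces $B$ to be cyclic), let $\one_B$ be the characteristic function of
\[ \Omega_B = \{ x \in \Omega : x \bmod p^n \text{ vanishes on } B \}. \]
As $B$ varies, these sets partition $\Omega$; they are the discs of radius $p^{-n}$ in the coordinate $t$.

Let $h: E \to E'$ be an isogeny whose kernel has $p$-part $B$, and give $E'$ the subgroup $h(C)$. Choose an adapted basis $(w, v)$ of $T$ such that $w \bmod p^n$ generates $B$. Then $(p^{-n}hw, hv)$ is an adapted basis for $E'$. In these bases, the transpose $h^\vee$ preserves $x(v)$ and multiplies $t$ by $p^n$. Pushforward along $h^\vee$ is therefore an isomorphism
\begin{equation}
\label{eq:isog}
h^*: D_{\kappa, l}(E') \xrightarrow{\ \sim\ } \one_B \cdot D_{\kappa, l + n}(E) \qquad (l \ge 0).
\end{equation}
For integer weights it is compatible, via $\rho_k$, with $h^\vee$ on $\Sym^k T^\vee$. If $\Phi$ is a class on $Y$, and $E'$ carries a point defining a finite \'etale map $\pi$ to $Y$, we abbreviate $h^*(\pi^*\Phi)$ to $h^*\Phi$. We omit from the notation pullbacks along maps which leave $E$ unchanged.

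Let $q_n: Y[n] \to Y$ be the covering which classifies the subgroups $B$ of order $p^n$ as above, and let $h_B$ be the isogeny $(E, P) \to (E/B, P \bmod B)$. For $\Phi \in H^1_c(\overline{Y}, D_{\kappa, 0})$, put
\[ \Phi^{(n)} = (q_n)_*\, h_B^* \Phi \in H^1_c(\overline{Y}, D_{\kappa, n}). \]
By the definition of the Hecke operator, $U_p\Phi$ is the image of $\Phi^{(1)}$ under restriction $D_{\kappa, 1} \to D_{\kappa, 0}$.

\begin{proposition}
\label{prop:lift}
\begin{enumerate}[(i)]
\item On $Y[n]$ we have $\one_B \cdot \Phi^{(n)} = h_B^*\Phi$.
\item If $U_p\Phi = \alpha\Phi$, then there is a unique $\Phi^\sharp \in H^1_c(\overline{Y}, D^\alpha_\kappa)$ with components $\Phi^{(n)}$. The map $\Phi \mapsto \Phi^\sharp$ is $R$-linear and Galois-equivariant.
\end{enumerate}
\end{proposition}

\begin{proof}
By base change, the pullback of $\Phi^{(n)}$ to $Y[n]$ is the trace of $h_{B'}^*\Phi$ from the curve classifying pairs $(B, B')$. By \eqref{eq:isog}, multiplication by $\one_B$ fixes the contribution of the component $B' = B$ and kills the rest. This proves (i).

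To give a subgroup of order $p^{n+1}$ meeting $C$ trivially is to give such a subgroup $B$ of order $p^n$, and then one of order $p$ in $E/B$. Taking the trace in these two stages shows that $\Phi^{(n+1)}$ restricts to $(U_p\Phi)^{(n)} = \alpha\Phi^{(n)}$. Now $H^1_c(\overline{Y}, -)$ is the functor of modular symbols, $\Hom_{\Gamma_1(pN_i)}(\operatorname{Div}^0 \mathbf{P}^1(\QQ), -)$ \cite[Proposition 4.2]{AS}, so it commutes with products and kernels. This gives the existence and uniqueness of $\Phi^\sharp$. Linearity and equivariance follow from uniqueness.
\end{proof}

\subsection{Coleman families}
\label{sect:coleman}

We recall the definition of the objects in Theorem A. Let $f_\alpha$ be a $p$-stabilisation of a cuspidal newform $f_0$ of level $N_i$ and weight $k_0 + 2 \ge 2$, whose Hecke polynomial at $p$ has distinct roots. It is \emph{non-critical} unless it has slope $k_0 + 1$ and the Galois representation of $f_0$ splits locally at $p$. For a wide open disc $U$ in weight space, let $\Lambda_U \cong \cO_L[[u]]$ be the ring of functions bounded by 1, and $\kappa_U$ the universal character. If $U$ is a small disc around $k_0$, then $\kappa_U(1 + pz) = \sum_n \binom{s}{n} p^n z^n$ for some $s \in \Lambda_U$, so $\kappa_U$ is a weight in our sense.

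\begin{theorem}[{\cite{Bel}, \cite[\S 3]{AIS}, \cite[\S 2]{Han}}]
\label{thm:family}
Suppose $f_\alpha$ is non-critical. Over any small enough $U \ni k_0$ there is a Coleman family $\cF \in \Lambda_U[[q]]$ through $f_\alpha$, with $a_p(\cF)$ invertible in $\Lambda_U[1/p]$. Its Hecke eigenspace
\[ M_U(\cF) \subseteq H^1_c(\overline{Y}, D_{\kappa_U, 0})[1/p] \]
is Galois-stable and free of rank 2 over $\Lambda_U[1/p]$. For each integer $k \ge 0$ in $U$, the form $\cF_k$ is classical, and $\rho_k$ identifies the fibre of $M_U(\cF)$ at $k$ with $M(\cF_k)$.
\end{theorem}

For an affinoid disc $V \subset U$, we write $M_V(\cF)^*$ for the $\cO(V)$-dual of $M_U(\cF) \otimes \cO(V)$.

\begin{remark}
These are the representations used in \cite[\S 4.6]{LZ}, with the same specialisation maps. The Weil pairing identifies our $D_{\kappa_U, 0}$ with the sheaf $\mathcal{D}^\circ_{U, 0}(\sH_0)(-\kappa_U)$ of that paper. We have pulled back from level $\Gamma_1(N_i) \cap \Gamma_0(p)$ to level $\Gamma_1(pN_i)$, which is injective and commutes with $U_p$.
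\end{remark}

Let $M^\circ_U(\cF)$ be the intersection of $M_U(\cF)$ with $H^1_c(\overline{Y}, D_{\kappa_U, 0})$. Modular symbols embed the latter group in a product of copies of $\Lambda_U$. As $M^\circ_U(\cF)$ has finite rank, it injects into finitely many of these copies. So it is a finitely generated $\Lambda_U$-module; it has a continuous Galois action, and $M^\circ_U(\cF)[1/p] = M_U(\cF)$.

\section{The three-variable class}

\subsection{Construction}

Let $\cF, \cG$ be families as in Theorem \ref{thm:family}, of tame levels $N_1, N_2$, over discs $U_1, U_2$. Put
\[ R = \Lambda_{U_1} \htimes \Lambda_{U_2}, \qquad \kappa_i = \kappa_{U_i}, \qquad \alpha_1 = a_p(\cF), \qquad \alpha_2 = a_p(\cG), \qquad \alpha = \alpha_1\alpha_2. \]
Let $M_1, M_2$ be the extensions of scalars of $M^\circ_{U_1}(\cF), M^\circ_{U_2}(\cG)$ to $R$, and $M = M_1 \otimes_R M_2$. The natural maps $\Phi_i: M_i \to H^1_c(\overline{Y}_i, D_{\kappa_i, 0})$ satisfy $U_p\Phi_i = \alpha_i\Phi_i$, so Proposition \ref{prop:lift} applies to them. The isogenies $h_{0, i}$ have degree $m$, which is prime to $p$, so we obtain maps
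\[ \Psi_i = h_{0, i}^* \Phi_i^\sharp : M_i \to H^1_c\big(\overline{X}_0, D^{\alpha_i}_{\kappa_i}\big), \]
whose components we denote by $\Psi_i^{(n)}$.

\begin{definition}
\label{def:Z}
We set
\[ \cZ = \big[\cEI(E, e_2), \Psi_1, \Psi_2\big]_{\conv} \in H^1\big(\QQ(\mu_m), \Hom_R(M, D^\alpha)\big). \]
\end{definition}

\subsection{Integrals over discs}
\label{sect:discs}

Fix integers $k_i \in U_i$ and $0 \le j \le \min(k_1, k_2)$, and put $f = \cF_{k_1}$, $g = \cG_{k_2}$. In this subsection and the next, $\alpha$, $\Phi_i$, $\Psi_i$ and $\cZ$ denote the specialisations at $(k_1, k_2)$, and all identities are between classes with coefficients in $M(f)^* \otimes M(g)^*(-j)$. A function of $(v, x, y)$, used as the subscript of a symbol, stands for the pairing given by integrating it.

By Theorem \ref{thm:kings}, formula \eqref{eq:CG} and Lemma \ref{lem:symbol}(i), Definition \ref{def:BF} reads
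\begin{equation}
\label{eq:BFsymbol}
\cBF^{[f, g, j]}_{mp^r, a} = \fn_j \big[\cEI(E, e_2), h_{r, 1}^*\Phi_1, h_{r, 2}^*\Phi_2\big]_{P_j} \qquad \text{on } X_r.
\end{equation}
On the other hand, let $J$ be a coset of $p^r\Zp$ in $\Zp$ which is stable under the Galois group of a field $K \supseteq K_0$. By \eqref{eq:action}, integration of $z^j$ over $J$ is an equivariant map to $L(-j)$ over $K$. Since $x(v)^{k_1} y(v)^{k_2} z^j = P_j$, the definition of $\conv$ and Lemma \ref{lem:symbol}(iii) give
\begin{equation}
\label{eq:Zsymbol}
\alpha^r \int_J z^j \dd\cZ = \big[\cEI(E, e_2), \Psi_1^{(r)}, \Psi_2^{(r)}\big]_{\one_J(z) P_j} \qquad \text{on } X_0 \times_{S_{K_0}} S_K.
\end{equation}

\begin{proposition}
\label{prop:discs}
For every $r \ge 0$, we have the following equality of classes over $K_r$:
\[ \int_{a + p^r\Zp} z^j \dd\cZ = \alpha^{-r}\, \fn_j^{-1}\, \cBF^{[f, g, j]}_{mp^r, a}. \]
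\end{proposition}

\begin{proof}
Consider the finite \'etale maps of curves over $K_r$
\[ X_r \xrightarrow{\ q\ } X' \coloneqq Y(m, mp^{r+1}N) \times_{S_{K_0}} S_{K_r} \longrightarrow X_0 \times_{S_{K_0}} S_{K_r}, \]
given by $(E, e_1, e_2) \mapsto (E, p^re_1, e_2) \mapsto (E, p^re_1, p^re_2)$. The second of these classifies $p^r$-th roots of the second marked point. So, by \eqref{eq:norm1} and the first identity of Lemma \ref{lem:symbol}(ii), we may compute the symbol \eqref{eq:Zsymbol} on $X'$, using the class $\cEI(E, e_2)$ of that curve. This class has coefficients in $\Lambda(T_{e_2})$, and every $v \in T_{e_2}$ reduces modulo $p^r$ to $\bar v = mpNe_2$.

The point $e_1$ is determined by $p^re_1$ and $\bar w = me_1$. This identifies a fibre of $q$ with the set
\[ \{ \bar w \in E[p^r] : \langle \bar w, \bar v \rangle = \zeta_{p^r} \}, \]
which is a coset of $\langle \bar v \rangle$. The $p$-parts of the kernels of $h_{r, 1}$ and $h_{r, 2}$ are $B_1 = \langle \bar w \rangle$ and $B_2 = \langle \bar w + a\bar v \rangle$.

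Let $v \in T_{e_2}$ and $x, y \in \Omega$. As $x(v)$ is a unit, exactly one $\bar w$ in the fibre satisfies $x(\bar w) = 0$. For this $\bar w$, formula \eqref{eq:z} gives $z \equiv -y(\bar w)/y(\bar v) \bmod p^r$; so $y(\bar w + a\bar v) = 0$ if and only if $z \equiv a \bmod p^r$. In other words,
\[ \one_{a + p^r\Zp}\big(z(v, x, y)\big) = \sum_{\bar w} \one_{B_1}(x)\, \one_{B_2}(y). \]
The second identity of Lemma \ref{lem:symbol}(ii) now gives
\[ \alpha^r \int_{a + p^r\Zp} z^j \dd\cZ = \big[\cEI(E, e_2), \one_{B_1}\Psi_1^{(r)}, \one_{B_2}\Psi_2^{(r)}\big]_{P_j} \qquad \text{on } X_r. \]
The isogeny $h_{r, i}$ is the pullback of $h_{0, i}$ followed by the quotient by the image of $B_i$, compatibly with the marked points of order $pN_i$. Hence $\one_{B_i}\Psi_i^{(r)} = h_{r, i}^*\Phi_i$ by Proposition \ref{prop:lift}(i), and we conclude by \eqref{eq:BFsymbol}.
\end{proof}

\subsection{The Euler factor}
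\label{sect:euler}

To restrict $\cZ$ from $\Zp$ to $\Zp^\times$, we need the integral over one more disc.

\begin{proposition}
\label{prop:euler}
Over $K_0$ we have $\displaystyle \int_{p\Zp} z^j \dd\cZ = \frac{p^j\sigma_p}{\alpha} \int_{\Zp} z^j \dd\cZ$.
\end{proposition}

\begin{proof}
Let $q: X_0[1] \to X_0$ classify subgroups $B \ne C$ of order $p$. Let $h: E \to E/B$ be the quotient map, and define $\tau: X_0[1] \to X_0$ by $(E, e_1, e_2, B) \mapsto (E/B, he_1, he_2)$.

We have $z \equiv 0 \bmod p$ exactly when $x$ and $y$ have the same kernel modulo $p$. Thus $\one_{p\Zp}(z) = \sum_B \one_B(x) \one_B(y)$. As the quotients by $B$ and by $\ker h_{0, i}$ can be taken in either order, Proposition \ref{prop:lift}(i) gives $\one_B\Psi_i^{(1)} = h^*\tau^*\Psi_i^{(0)}$. Moreover $P_j(v, h^\vee x, h^\vee y) = p^j P_j(hv, x, y)$, because $h$ multiplies the Weil pairing by $p$. So \eqref{eq:Zsymbol} and Lemma \ref{lem:symbol}(ii) give
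\[ \alpha \int_{p\Zp} z^j \dd\cZ = p^j \big[h_*\, \cEI(E, e_2), \tau^*\Psi_1^{(0)}, \tau^*\Psi_2^{(0)}\big]_{P_j}, \]
where $X_0[1]$ is a curve over $K_0$ via $q$. Since $\tau^*\zeta_m = (q^*\zeta_m)^p$, parts (iv) and (ii) of Lemma \ref{lem:symbol} turn the right-hand side into
\[ p^j \sigma_p \big[\tau_* h_*\, \cEI(E, e_2), \Psi_1^{(0)}, \Psi_2^{(0)}\big]_{P_j} \qquad \text{on } X_0. \]

Consider the fibre of $\tau$ over $(E', e_1', e_2')$. The dual of $h$ has kernel $h(E[p]) = C'$, so $E = E'/C'$ and $h$ are determined, and so is $e_1$. The point $e_2$ may be any element of $h^{-1}(e_2')$: the $p$-part of such an element lies in $E[p] - \ker h$, so it has the correct order and generates a subgroup other than $B$. Thus \eqref{eq:norm2} applies, and $\tau_* h_*\, \cEI(E, e_2)$ is the Eisenstein--Iwasawa class of $X_0$. The result follows from \eqref{eq:Zsymbol} with $r = 0$.
\end{proof}

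\subsection{The interpolation theorem}

Choose affinoid discs $V_i \subset U_i$, and let $\lambda = v_p(a_p(\cF) a_p(\cG))$. We identify $\Gamma = \Gal(\QQ(\mu_{mp^\infty})/K_0)$ with $\Zp^\times$ via $\chi$, and write $\Gamma_r$ for the subgroup fixing $K_r$.

\begin{theorem}
\label{thm:main}
For every $a \in (\ZZ/m\ZZ)^\times \times \Zp^\times$ there is a class
\[ \cBF^{[\cF, \cG]}_{m, a} \in H^1\Big(\QQ(\mu_m), D_\lambda\big(\Gamma, M_{V_1}(\cF)^* \htimes M_{V_2}(\cG)^*\big)\Big) \]
with the following property. Let $k_i \in V_i$, $0 \le j \le \min(k_1, k_2)$ and $r \ge 0$ be integers, and put $f = \cF_{k_1}$, $g = \cG_{k_2}$. Then the specialisation at $(k_1, k_2)$ of $\int_{\Gamma_r} \chi^j \dd\big(\cBF^{[\cF, \cG]}_{m, a}\big)$, in $H^1(K_r, M(f)^* \otimes M(g)^*(-j))$, is
\[ \mathcal{E}_r \cdot \frac{\cBF^{[f, g, j]}_{mp^r, a}}{(-a)^j\, j! \binom{k_1}{j} \binom{k_2}{j}}, \qquad \text{where} \quad
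\mathcal{E}_r = \begin{dcases} \big(a_p(f) a_p(g)\big)^{-r} & \text{if } r \ge 1, \\ 1 - \frac{p^j \sigma_p}{a_p(f) a_p(g)} & \text{if } r = 0. \end{dcases} \]
Here $a$ acts as a scalar through its component in $\Zp^\times$.
\end{theorem}

\begin{proof}
Let $W = \cO(V_1 \times V_2)$. The map $R \to W$ is continuous, since the $u_i$ are topologically nilpotent in $W$. The module $M[1/p]$ is free over $R[1/p]$, and $\Hom_R(M, W) = M_{V_1}(\cF)^* \htimes M_{V_2}(\cG)^*$. By Lemma \ref{lem:order} and \eqref{eq:action}, sending $\nu \in D^\alpha$ to the distribution $\phi \mapsto \int_{\Zp^\times} \phi(z/a) \dd\nu$ therefore induces a continuous Galois-equivariant map
\[ \Hom_R(M, D^\alpha) \to D_\lambda\big(\Gamma, M_{V_1}(\cF)^* \htimes M_{V_2}(\cG)^*\big). \]
Let $\cBF^{[\cF, \cG]}_{m, a}$ be the image of the class $\cZ$ of Definition \ref{def:Z}.

For $r \ge 1$, the integral in the statement is $a^{-j} \int_{a + p^r\Zp} z^j \dd\cZ$, which is computed by Proposition \ref{prop:discs}. For $r = 0$, it is
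\[ a^{-j} \Big( \int_{\Zp} z^j \dd\cZ - \int_{p\Zp} z^j \dd\cZ \Big) = a^{-j}\, \mathcal{E}_0 \int_{\Zp} z^j \dd\cZ \]
by Proposition \ref{prop:euler}, and we apply Proposition \ref{prop:discs} with $r = 0$.
\end{proof}

By Shapiro's lemma, the integral over $\Gamma_r$ determines the specialisation at $\chi^j\eta$ for every character $\eta$ of $\Gamma/\Gamma_r$. Taking $a = 1$ proves Theorem A. (The operator $\sigma_p$, which is trivial for $m = 1$, appears in \cite[Theorem 3.5.9]{LZ} but is left out of the displayed formula in Theorem 5.4.2 there.)

\begin{remark}
The construction of $\cZ$ uses only that each family gives a finitely generated, Galois-stable $U_p$-eigenmodule in $H^1_c(\overline{Y}_i, D_{\kappa, 0})$, for some weight $\kappa$ with values in $\cO_L[[u]]$. The disc need not embed in weight space, and its centre need not have weight $\ge 2$. So the proof applies unchanged to the modules attached in \cite[\S 4.7]{LZ} to families through $p$-regular forms of weight 1. These are defined over a disc which may be ramified over weight space, the eigencurve being smooth at such points \cite{BD}.
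\end{remark}

\begin{remark}
The compact module $\Hom_R(M, D^\alpha)$ does not depend on $m$. Hence, at any given specialisation, the denominators of the classes $\cBF^{[\cF, \cG]}_{m, a}$ are bounded independently of $m$. This bound is needed in Euler system arguments, and it has a separate proof in \cite[\S 2.4]{LZ}.
\end{remark}

\end{document}
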